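\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\newcommand{\Bu}{\boldsymbol{u}}
\newcommand{\Bv}{\boldsymbol{v}}
\newcommand{\BW}{\boldsymbol{W}}
\newcommand{\Be}{\boldsymbol{e}}
\newcommand{\Bn}{\boldsymbol{n}}
\newcommand{\Bx}{\boldsymbol{x}}
\newcommand{\Bo}{\boldsymbol{\omega}}
\newcommand{\D}{\boldsymbol{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Liouville-type theorems without symmetry]{Liouville-type theorems for steady Navier--Stokes flows without symmetry in a growing layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the steady Navier--Stokes system in an axisymmetric layer whose width is $O(R^\beta)$ at distance $R$ from the axis. For $\beta\le\frac23$, every D-solution with no-slip or Navier boundary conditions is shown to vanish, with no symmetry assumption on the flow. With no-slip conditions and $\beta<\frac23$, the local Dirichlet integral is allowed to be $o(R^{2-3\beta})$, which is optimal in a slab. For axisymmetric D-solutions we reach the endpoint $\beta=\frac45$, and we treat all $\beta\le1$ under an additional integrability condition. The proofs rest on an explicit solenoidal test field, which leads to a Saint-Venant estimate with the sharp constant.
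\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the rigidity of solutions to the steady Navier--Stokes system
\begin{equation}\label{NS}
-\Delta\Bu+(\Bu\cdot\nabla)\Bu+\nabla P=0,\qquad \nabla\cdot\Bu=0
\end{equation}
in the layer
\[
\Omega=\{\Bx\in\mathbb R^3: f_1(r)<x_3<f_2(r)\},\qquad r=\sqrt{x_1^2+x_2^2}.
\]
The walls are smooth surfaces and the width is $f=f_2-f_1>0$. Solutions are assumed smooth up to the boundary. We impose either the no-slip conditions
\begin{equation}\label{noslip}
\Bu=0\quad\text{on }\partial\Omega,
\end{equation}
or the Navier conditions with friction coefficient $\alpha>0$,
\begin{equation}\label{navier}
\Bu\cdot\Bn=0,\qquad(\Bn\cdot\D(\Bu)+\alpha\Bu)\cdot\boldsymbol\tau=0\quad\text{on }\partial\Omega.
\end{equation}
Here $\D(\Bu)$ is the symmetric part of $\nabla\Bu$, $\Bn$ is the outer normal, and $\boldsymbol\tau$ is any tangent vector. Put
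\[
\Omega_R=\Omega\cap\{r<R\},\qquad Y(R)=\int_{\Omega_R}|\nabla\Bu|^2\,d\Bx .
\]
We call $\Bu$ a \emph{D-solution} if $\int_\Omega|\nabla\Bu|^2\,d\Bx+\int_{\partial\Omega}|\Bu|^2\,dS<\infty$.

D-solutions go back to Leray \cite{Leray}. It is not known whether a D-solution in $\mathbb R^3$ that tends to zero at infinity must vanish \cite{Galdi}. The answer is positive for axisymmetric flows without swirl \cite{KPR}; see \cite{WY} for recent conditional results. More is known in a slab. Carrillo, Pan, Zhang and Zhao \cite{CPZZ} showed that D-solutions with no-slip conditions vanish there. Bang, Gui, Wang and Xie \cite{BGWX} admitted some growth of $Y$ and also treated bounded flows. See \cite{LH} for further work on the slab.

For layers with $f\le Cr^\beta$ and $\beta>0$, the Liouville theorems known to us require the flow to be axisymmetric. This means that its components $u^r,u^\theta,u^z$ in cylindrical coordinates $(r,\theta,z)$ do not depend on $\theta$. Pan and Zhang \cite{ZP} handled such D-solutions for $\beta<\frac12$. The closest earlier work is that of Han, Wang and Xie \cite{HWX}. For walls of bounded slope, they proved that an axisymmetric solution of \eqref{NS}, \eqref{noslip} vanishes if
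\[
\beta<\tfrac12\ \text{ and }\ |\Bu|=o(r^{1-2\beta}),\qquad\text{or if}\qquad \beta<\tfrac45\ \text{ and }\ Y(R)=o(R^{4-5\beta}).
\]
They obtained analogous statements for \eqref{navier} when the walls also have bounded curvature.

Our main purpose is to remove the symmetry of the flow. We need no bound on the slope or curvature of the walls. We assume only that
\begin{equation}\label{major}
f\le h\ \text{ on }[1,\infty)\quad\text{for some Lipschitz function }h\ge1 .
\end{equation}
For the layers of \cite{HWX} one may take $h=f$. The first result is about D-solutions.

\begin{theorem}\label{th1}
Assume \eqref{major}, and let $\Bu$ be a D-solution of \eqref{NS} with \eqref{noslip} or \eqref{navier}. Then $\Bu\equiv0$ in each of the following cases.

(a) $\displaystyle\int_1^\infty\frac{dr}{r+r^{1/3}h(r)}=\infty$.

(b) $\Bu$ is axisymmetric and $\displaystyle\int_1^\infty r^{1/3}h(r)^{-5/3}\,dr=\infty$.

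(c) $\Bu$ is axisymmetric and $\Bu\cdot\Delta\Bu\in L^1(\Omega)$.
\end{theorem}

\begin{remark}
By (a), every D-solution vanishes if $f\le Cr^{2/3}\log r$ for large $r$. By (b), every axisymmetric D-solution vanishes if $f\le Cr^{4/5}(\log r)^{3/5}$ for large $r$.
\end{remark}

\begin{remark}
Part (c) covers all $\beta\le1$. By \eqref{poin} below, its hypothesis holds if $\int_{\Omega\setminus\Omega_1}h^2|\Delta\Bu|^2<\infty$. This condition scales like the Dirichlet integral, as does Chae's condition $\Delta\Bu\in L^{6/5}(\mathbb R^3)$ in \cite{Chae}.
\end{remark}

The second result allows the Dirichlet integral to grow, again with no symmetry of the flow.

\begin{theorem}\label{th2}
Let $f\le\Lambda r^\beta$ for $r\ge1$, where $\Lambda\ge1$ and $0\le\beta<\frac23$. If $\Bu$ solves \eqref{NS}, \eqref{noslip} and
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{3\beta-2}\int_{\Omega_R}|\nabla\Bu|^2\,d\Bx=0,
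\end{equation}
then $\Bu\equiv0$.
\end{theorem}

\begin{remark}
Theorem \ref{th2} is optimal for $\beta=0$. In $\mathbb R^2\times(0,1)$ the Poiseuille flow $(x_3(1-x_3),0,0)$ has $Y(R)=\pi R^2/3$. Thus no nontrivial flow in a slab has a local Dirichlet integral of smaller order than the Poiseuille flow.
\end{remark}

For axisymmetric flows, the no-slip theorem of \cite{HWX} extends as follows.

\begin{theorem}\label{th3}
Let $f\le\Lambda r^\beta$ for $r\ge1$, where $\Lambda\ge1$ and $0\le\beta\le\frac45$. Put $A(R)=\int_1^Rr^{(1-5\beta)/3}\,dr$. An axisymmetric solution of \eqref{NS}, \eqref{noslip} vanishes if one of the following holds.

(a) $\displaystyle\liminf_{R\to\infty}R^{(1+\beta)/3}A(R)^{-1}\sup_{\Omega_{2R}\setminus\Omega_R}|\Bu|=0$.

(b) $\displaystyle\liminf_{R\to\infty}A(R)^{-3}Y(R)=0$.
\end{theorem}

\begin{remark}
For $\beta<\frac45$ the two weights are comparable to $R^{2\beta-1}$ and $R^{5\beta-4}$. For $\beta=\frac45$ they are $R^{3/5}/\log R$ and $(\log R)^{-3}$. For walls of bounded slope, Theorems \ref{th1}(b) and \ref{th3} are modest refinements of \cite{HWX}, since the differential inequality behind them is essentially contained there. The main new results are Theorems \ref{th1}(a), \ref{th1}(c) and \ref{th2}.
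\end{remark}

\begin{remark}
One would like to show that D-solutions vanish for every $\beta\le1$. We do not prove this. For general flows with $\beta>\frac23$, and for axisymmetric flows with $\beta>\frac45$ that do not satisfy (c), the question is left open. We also do not know whether \eqref{growth} is optimal for $\beta>0$.
\end{remark}

We now describe the method. As in \cite{BGWX,HWX}, we use Saint-Venant estimates, following Oleinik and Yosifian \cite{OY} and Ladyzhenskaya and Solonnikov \cite{LS}. In \cite{BGWX,HWX} the pressure is removed with the Bogovskii map, and the angular variable is already treated separately in \cite{BGWX}. Here we use an explicit corrector instead. The angular mean of $u^r$ is integrated in $z$, and the remainder is integrated in $\theta$. The second operation respects the boundary conditions because the \emph{domain} is axisymmetric.

Wirtinger's inequality then gives, to leading order, $Y\le\frac R2Y'$, with equality for the Poiseuille flow. Where the local Reynolds number is small, the convection is absorbed by the deficit in this inequality. Where it is not small, $Y'$ is large anyway. The two regions are joined by a partition of unity of IMS type \cite{CFKS}. Smallness is then passed from large to small radii, in the spirit of large-scale regularity theory \cite{HPZ}. For Theorem \ref{th1}(c) we truncate the stream function, a device used for planar flows in \cite{DNY,SZ}.

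Section \ref{S2} introduces the test field and the basic estimate. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

\section{Preliminaries}\label{S2}

Throughout, $C$ and $c$ are positive constants depending only on $h$ and $\alpha$. By \eqref{major}, $h(r)\le Cr$ for $r\ge1$. We write $\Bo=\operatorname{curl}\Bu$ and $\nabla'=(\partial_r,\partial_z)$, and $\av g$ is the mean in $\theta$ of a scalar $g$. Let $S_r$ be the section of $\Omega$ by the cylinder of radius $r$, with measure $r\,d\theta\,dz$. The symbol $\|\cdot\|$ denotes the norm of $L^2(S_r)$. Put
\[
N(r)=\|\Bu\|,\qquad e(r)=\|\nabla\Bu\|^2+\sum_{i=1}^2\sqrt{1+f_i'(r)^2}\int_0^{2\pi}|\Bu(r,\theta,f_i(r))|^2\,r\,d\theta .
\]
Thus $\Bu$ is a D-solution exactly when $e\in L^1(0,\infty)$.

According to whether \eqref{noslip} or \eqref{navier} is imposed, define
\[
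\mathcal B(\Bu,\Bv)=\int_\Omega\nabla\Bu:\nabla\Bv\qquad\text{or}\qquad
\mathcal B(\Bu,\Bv)=2\int_\Omega\D(\Bu):\D(\Bv)+2\alpha\int_{\partial\Omega}\Bu\cdot\Bv .
\]
Let $Z(R)$ be the part of $\mathcal B(\Bu,\Bu)$ coming from $\{r<R\}$. Under \eqref{noslip} we have $Z=Y$ and $Y'=e$. In both cases $Z$ is nondecreasing, and $Z\equiv0$ forces $\Bu\equiv0$, because a rigid motion that vanishes on a surface is zero.

\begin{lemma}
For $r\ge1$,
\begin{equation}\label{poin}
\sup_z\av{|\Bu|^2}\le C\,\frac{he}{r},\qquad N\le Che^{1/2}.
\end{equation}
If $J\subset[1,\infty)$ is an interval on which $h$ is comparable to $|J|$, then
\begin{equation}\label{supN}
\sup_JN^2\le C|J|\int_Je\,dr .
\end{equation}
\end{lemma}

\begin{proof}
We have $|\Bu|^2\le2|\Bu(r,\theta,f_1)|^2+2h\int_{f_1}^{f_2}|\partial_z\Bu|^2dz$. Averaging in $\theta$ and using $h\ge1$ gives \eqref{poin}. Differentiating $N^2$ gives
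\[
|(N^2)'|\le N^2/r+2Ne^{1/2}+e\le Che,
\]
where the last term $e$ accounts for the variable limits of integration. Hence $\sup_JN^2\le|J|^{-1}\int_JN^2+C\int_Jhe$, and \eqref{supN} follows.
\end{proof}

Next we construct the corrector. Define $\psi$ and $w$ by
\[
\psi(r,z)=r\int_{f_1(r)}^z\av{u^r}\,dz',\qquad \partial_\theta w=\av{u^r}-u^r,\qquad\av w=0,
\]
and put
\begin{equation}\label{W}
\BW=\frac\psi r\,\Be_z-rw\,\Be_\theta .
\end{equation}
If $\Bu$ is axisymmetric, then $w=0$ and we set $\lambda=h(r)$. For general flows we set $\lambda=r$.

\begin{lemma}\label{lemW}
The function $\psi$ vanishes on $\partial\Omega$. The field $\BW$ is tangent to $\partial\Omega$, and vanishes there under \eqref{noslip}. Moreover $\nabla\cdot\BW=u^r$ and $W^r=0$. For $r\ge1$,
\begin{gather}
\|\psi/r\|\le Ch^2e^{1/2},\qquad\|\nabla(\psi/r)\|\le Che^{1/2},\qquad\sup_{S_r}|\psi/r|\le Ch(he/r)^{1/2},\label{psi}\\
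\|\BW\|\le C\lambda he^{1/2},\qquad\|\nabla\BW\|\le C\lambda e^{1/2},\qquad\sup_{S_r}|\BW|\le C\lambda(he/r)^{1/2}.\label{West}
\end{gather}
\end{lemma}

\begin{proof}
The field $\av{u^r}\Be_r+\av{u^z}\Be_z$ is solenoidal and tangent to the walls. Therefore
\[
\partial_z\psi=r\av{u^r},\qquad\partial_r\psi=-r\av{u^z}.
\]
So $\psi$ is constant along each wall, and letting $r\to0$ shows that the constant is zero. The vector $\Be_\theta$ is tangent to the walls, and $w=0$ on the walls under \eqref{noslip}. Also $\nabla\cdot\BW=\av{u^r}-\partial_\theta w=u^r$.

The bounds \eqref{psi} follow from these formulas, \eqref{poin} and $h\le Cr$. By Wirtinger's inequality,
\[
\|w\|\le\|\partial_\theta w\|\le N,\qquad\|\nabla'w\|\le\|\nabla'u^r\|,
\]
and clearly $\sup_\theta|w|\le C\av{|\Bu|^2}^{1/2}$. Together with \eqref{poin} and \eqref{psi}, this gives \eqref{West}.
\end{proof}

Let $\mu\ge0$ be a Lipschitz function of $r$ with compact support in $(1,\infty)$, and let $\chi(r)=\int_r^\infty\mu$. By Lemma \ref{lemW}, the field
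\begin{equation}\label{v}
\Bv=\chi\Bu+\mu\BW
\end{equation}
is solenoidal, has bounded support, and is an admissible test field for either boundary condition. Write \eqref{NS} as
\begin{equation}\label{lamb}
\Delta\Bu=\Bo\times\Bu+\nabla\big(P+\tfrac12|\Bu|^2\big).
\end{equation}
Testing with $\Bv$ and using $(\Bo\times\Bu)\cdot\Bu=0$, we obtain
\begin{equation}\label{id}
\mathcal B(\Bu,\chi\Bu)=-\mathcal B(\Bu,\mu\BW)-\int_\Omega\mu\,(\Bo\times\Bu)\cdot\BW\,d\Bx .
\end{equation}
By Fubini's theorem and \eqref{poin},
\begin{equation}\label{main}
\Big|\mathcal B(\Bu,\chi\Bu)-\int\mu Z\,dr\Big|\le C\int_\Omega\mu|\Bu||\nabla\Bu|\,d\Bx\le C\int\mu he\,dr .
\end{equation}

We localize these relations on rings whose radial length is comparable to $h$. Let $L\ge1$ be a Lipschitz constant of $h$, and put
\[
r_0=2,\qquad h_j=h(r_j),\qquad r_{j+1}=r_j+\frac{h_j}{2L},\qquad J_j=[r_j,r_{j+1}],\qquad E_j=\int_{J_j}e\,dr .
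\]
Then $r_j\to\infty$. On $J_j$ we have $\frac12h_j\le h\le\frac32h_j$ and $r_j\le r\le Cr_j$.

\begin{lemma}\label{lemring}
Every solution of \eqref{NS} with \eqref{noslip} or \eqref{navier} satisfies
\begin{equation}\label{ringG}
E_j\ge c\min\big\{h_jr_j^{-1}Z(r_j),\ r_j^{-1/3}Z(r_j)^{2/3}\big\}.
\end{equation}
If the solution is axisymmetric, then with $a_j=r_j^{1/3}h_j^{-2/3}$,
\begin{equation}\label{ringA}
E_j\ge c\min\big\{Z(r_j),\ a_jZ(r_j)^{2/3}\big\}.
\end{equation}
\end{lemma}

\begin{proof}
On the walls $\BW=-rw\Be_\theta$. By Wirtinger's inequality on each boundary circle, the boundary term of $\mathcal B(\Bu,\mu\BW)$ is at most $C\int\mu\lambda e\,dr$. Hence \eqref{id}, \eqref{main} and \eqref{West} give
\[
\int\mu Z\,dr\le C\int(\mu+|\mu'|h)\lambda e\,dr+C\int\mu\lambda(h/r)^{1/2}Ne\,dr .
\]
Let $\mu$ be the tent function on $J_j$ with integral one, so that $\mu\le C/h_j$ and $|\mu'|\le C/h_j^2$. By \eqref{supN}, $N^2\le Ch_jE_j$ on $J_j$. Therefore
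\[
Z(r_j)\le C\lambda(r_j)\big(h_j^{-1}E_j+r_j^{-1/2}E_j^{3/2}\big).
\]
The choices $\lambda=r$ and $\lambda=h$ give \eqref{ringG} and \eqref{ringA}.
\end{proof}

\section{Flows with finite Dirichlet integral}\label{S3}

\begin{proof}[Proof of Theorem \ref{th1}]
There are two steps.

\emph{Step 1. Cases (a) and (b).} Suppose $\Bu\not\equiv0$. Then $Z(r_j)$ is bounded below by a positive constant for large $j$, while $\sum E_j<\infty$. By \eqref{ringG}, the series $\sum\min\{h_j/r_j,r_j^{-1/3}\}$ converges. Its terms are comparable to $\int_{J_j}(r+r^{1/3}h)^{-1}dr$, which contradicts (a).

If $\Bu$ is axisymmetric, \eqref{ringA} shows that $\sum\min\{1,a_j\}<\infty$, and hence $\sum a_j<\infty$. Since $a_j$ is comparable to $\int_{J_j}r^{1/3}h^{-5/3}dr$, this contradicts (b).

\emph{Step 2. Case (c).} For $m>0$, choose a smooth function $G_m$ with
\[
G_m(s)=s\ \text{ for }|s|\le m,\qquad0\le G_m'\le1,\qquad|G_m|\le2m .
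\]
Let $\mu$ be the tent function on $[R,2R]$ with integral one. Then $0\le\chi\le1$, and $\chi\to1$ pointwise as $R\to\infty$. As $\Bu$ is axisymmetric, $\Bu\cdot\nabla\psi=0$. Therefore the field
\[
\chi\,G_m'(\psi)\,\Bu+\mu\,r^{-1}G_m(\psi)\,\Be_z
\]
is solenoidal, and it is tangent to the walls. Test \eqref{lamb} with this field. Since $G_m(\psi)=0$ on $\partial\Omega$, we get
\[
\int_\Omega\chi\,G_m'(\psi)\,\Bu\cdot\Delta\Bu=\int_\Omega\nabla u^z\cdot\nabla\Big(\mu\frac{G_m(\psi)}r\Big)+\int_\Omega\mu\frac{G_m(\psi)}r(\Bo\times\Bu)^z .
\]
The first two bounds in \eqref{psi} remain true with $G_m(\psi)$ in place of $\psi$. So the right side is bounded in absolute value by
\[
C\int\Big(\mu h+|\mu'|h^2+\mu\frac{mh}r\Big)e\,dr\le C\Big(1+\frac mR\Big)\int_R^{2R}e\,dr .
\]
Let $R\to\infty$ and then $m\to\infty$. Dominated convergence yields $\int_\Omega\Bu\cdot\Delta\Bu=0$.

On the other hand, $-\int_\Omega\chi\,\Bu\cdot\Delta\Bu=\mathcal B(\Bu,\chi\Bu)$, and by \eqref{main} this tends to $\sup Z$ as $R\to\infty$. Hence $Z\equiv0$ and $\Bu\equiv0$.
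\end{proof}

\section{General flows with growing Dirichlet integral}\label{S4}

In this section $\Bu$ satisfies \eqref{noslip}, and $h=\Lambda r^\beta$ with $0\le\beta<\frac23$. We use the local Reynolds number
\[
\rho(r)=(h/r)^{1/2}N(r).
\]

\subsection{Sections with small Reynolds number}

\begin{lemma}\label{lemsharp}
There are constants $\rho_0,C_1>0$ with the following property. If $\zeta$ is Lipschitz with compact support in $(1,\infty)$, and $\rho\le\rho_0$ wherever $\zeta\ne0$, then
\begin{equation}\label{sharp}
\int\zeta^2\Big(Y-\fr2e\Big)dr\le C_1\int\big(h\zeta^2+rh^2|\zeta'|^2\big)e\,dr .
\end{equation}
\end{lemma}

\begin{proof}
The proof has four steps. Take $\mu=\zeta^2$ and $\rho_0\le1$, and put
\[
\mathcal E=\int(\mu h+|\mu'|h^2)e\,dr .
\]

\emph{Step 1. Set up.} By \eqref{psi}, the part $r^{-1}\psi\Be_z$ of $\BW$ contributes at most $C\int(\mu h+|\mu'|h^2+\mu h\rho)e\,dr\le C\mathcal E$ to \eqref{id}. For the other part,
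\[
\nabla\Bu:\nabla(\mu rw\Be_\theta)=\mu r\,\nabla'u^\theta\cdot\nabla'w+(\mu r)'\,w\,\partial_ru^\theta+\mu\,r^{-1}\partial_\theta\Bu\cdot\partial_\theta(w\Be_\theta).
\]
Here $\partial_\theta\Bu$ is the derivative of the vector field, so $\|r^{-1}\partial_\theta\Bu\|^2\le e$. Thus \eqref{id}, \eqref{main} and \eqref{poin} give
\begin{equation}\label{start}
\int\mu Y\,dr\le\int_\Omega\mu r\,\nabla'u^\theta\cdot\nabla'w+\int_\Omega\mu'r\,w\,\partial_ru^\theta+\int_\Omega\mu r\,w\,(\Bo\times\Bu)^\theta+C\mathcal E .
\end{equation}

\emph{Step 2. The deficit.} Put $\delta=u^\theta-w$ and
\[
Q(r)=\|\nabla'\delta\|^2+\big(\|\nabla'u^r\|^2-\|\nabla'w\|^2\big)+\|\nabla'u^z\|^2+\|r^{-1}\partial_\theta\Bu\|^2 .
\]
Then $0\le Q\le Ce$, and expanding $\|\nabla'\delta\|^2$ shows that
\begin{equation}\label{half}
\int_{S_r}\nabla'u^\theta\cdot\nabla'w=\tfrac12(e-Q).
\end{equation}
Let $\Pi$ be the projection onto the Fourier modes $\cos\theta,\sin\theta$, and let $\Pi^\perp=I-\Pi$. Define
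\[
\varphi=\Pi u^\theta,\qquad\sigma=\Pi^\perp u^\theta=\Pi^\perp w+\Pi^\perp\delta,\qquad\eta=w-\varphi=\Pi^\perp w-\Pi\delta .
\]
These functions vanish on the walls. We also use the norm
\[
\|g\|_*^2=2\pi r\int_{f_1}^{f_2}\sup_\theta|g|^2\,dz .
\]
It satisfies $\|\Pi g\|_*\le C\|g\|$, and $\|g\|_*\le C\|\partial_\theta g\|$ when $\av g=0$.

By Parseval's identity, $\|\nabla'u^r\|^2-\|\nabla'w\|^2\ge\frac34\|\nabla'\Pi^\perp u^r\|^2$. Incompressibility reads
\[
\partial_ru^r=-\partial_zu^z-r^{-1}\partial_\theta\Bu\cdot\Be_\theta,
\]
so $\|\partial_rw\|^2\le\|\partial_ru^r\|^2\le CQ$. Moreover $\partial_ru^\theta=\partial_r\delta+\partial_rw$ and $\omega^z=\partial_ru^\theta-r^{-1}\partial_\theta\Bu\cdot\Be_r$. Consequently,
\begin{equation}\label{def}
\|\nabla u^z\|+\|\partial_ru^\theta\|+\|\omega^z\|+\|\partial_z\Pi^\perp u^r\|+\|\partial_z\sigma\|+\|\partial_r\varphi\|_*+\|\partial_z\eta\|_*\le CQ^{1/2}.
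\end{equation}
We also have $\|\varphi\|_*+\|\partial_\theta\varphi\|_*\le CN$. In particular, by \eqref{poin},
\begin{equation}\label{second}
\Big|\int_{S_r}w\,\partial_ru^\theta\Big|\le Ch(eQ)^{1/2}.
\end{equation}

\emph{Step 3. The convection term.} If $g_3$ vanishes on the lower wall, then $\sup|g_3|\le(h/r)^{1/2}\|\partial_zg_3\|_*$ and $\sup_z\av{g_3^2}^{1/2}\le(h/r)^{1/2}\|\partial_zg_3\|$. These two bounds give, respectively,
\begin{align}
\int_{S_r}|g_1g_2g_3|&\le(h/r)^{1/2}\|g_1\|\,\|g_2\|\,\|\partial_zg_3\|_*,\label{T1}\\
\int_{S_r}|g_1g_2g_3|&\le(h/r)^{1/2}\|g_1\|_*\,\|g_2\|\,\|\partial_zg_3\|.\label{T2}
\end{align}
We split $w=\eta+\varphi$ and use the two expressions
\begin{equation}\label{two}
(\Bo\times\Bu)^\theta=u^r\omega^z+u^z\partial_zu^\theta-\frac{u^z\partial_\theta u^z}r=\Bu\cdot\nabla u^\theta+\frac{u^ru^\theta}r-\frac{\partial_\theta|\Bu|^2}{2r}.
\end{equation}

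For $\eta$, use the first expression and integrate by parts in $z$:
\[
\int_{S_r}\eta\,(\Bo\times\Bu)^\theta=\int_{S_r}\eta\Big(u^r\omega^z-\frac{u^z\partial_\theta u^z}r-u^\theta\partial_zu^z\Big)-\int_{S_r}\partial_z\eta\;u^\theta u^z .
\]
Apply \eqref{T1} with $g_3=\eta$ to the first integral, and \eqref{T2} with $g_1=\partial_z\eta$, $g_3=u^z$ to the second. By \eqref{def},
\begin{equation}\label{eta}
\Big|\int_{S_r}\eta\,(\Bo\times\Bu)^\theta\Big|\le C\rho Q .
\end{equation}

For $\varphi$, use the second expression in \eqref{two}, together with
\[
\varphi\,\Bu\cdot\nabla u^\theta=\Bu\cdot\nabla\big(\tfrac12\varphi^2+\varphi\sigma\big)-\sigma\,\Bu\cdot\nabla\varphi .
\]
Integration by parts gives
\begin{equation}\label{phi}
\int_\Omega\mu r\,\varphi\,(\Bo\times\Bu)^\theta=\int\big(\mu I_1-(\mu r)'I_2-\mu rI_3\big)\,dr,
\end{equation}
where
\[
I_1=\int_{S_r}\big(\varphi u^ru^\theta+\tfrac12|\Bu|^2\partial_\theta\varphi\big),\quad
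I_2=\int_{S_r}u^r\big(\tfrac12\varphi^2+\varphi\sigma\big),\quad
I_3=\int_{S_r}\sigma\,\Bu\cdot\nabla\varphi .
\]
By \eqref{T2} and \eqref{poin}, $|I_1|\le C\rho Ne^{1/2}\le C\rho he$.

The function $\varphi^2$ contains only the modes $0$ and $\pm2$, so $\int_{S_r}u^r\varphi^2=\int_{S_r}(\Pi^\perp u^r)\varphi^2$. Apply \eqref{T2} with $g_1=\varphi$, and with $g_3=\Pi^\perp u^r$ or $g_3=\sigma$. This gives
\[
|I_2|\le C\rho NQ^{1/2}\le C\rho h(eQ)^{1/2}.
\]

Finally, integration by parts in $z$ yields
\[
I_3=\int_{S_r}\Big(\partial_r\varphi\;u^r+\frac{\partial_\theta\varphi}r\,u^\theta\Big)\sigma-\int_{S_r}\varphi\,\big(\sigma\,\partial_zu^z+u^z\partial_z\sigma\big).
\]
In each of the four terms, apply \eqref{T2} with $g_1$ equal to the factor involving $\varphi$. Take $g_3=\sigma$ in the first three terms and $g_3=u^z$ in the last. By \eqref{def},
\[
|I_3|\le C\rho Q+C\rho r^{-1}NQ^{1/2}\le C\rho Q+C\rho r^{-1}he .
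\]

\emph{Step 4. Absorption.} Insert \eqref{half}, \eqref{second}, \eqref{eta} and \eqref{phi} into \eqref{start}. We obtain
\[
\int\mu\Big(Y-\frac r2e\Big)dr\le-\Big(\frac12-C\rho_0\Big)\int\mu rQ\,dr+C\int|\mu'|rh(eQ)^{1/2}dr+C\mathcal E .
\]
Fix $\rho_0$ with $C\rho_0\le\frac14$. Since $\mu'=2\zeta\zeta'$ and $h\le Cr$,
\[
C|\mu'|rh(eQ)^{1/2}\le\tfrac14\mu rQ+C'rh^2|\zeta'|^2e,\qquad|\mu'|h^2\le h\zeta^2+Crh^2|\zeta'|^2 .
\]
This proves \eqref{sharp}.
\end{proof}

\subsection{An almost monotone quantity}

Fix a nonnegative $\zeta_0\in C_c^\infty(1,2)$ with $\int\zeta_0(s)^2s^{-1}ds=1$, and define
\[
M(R)=\int_1^2\zeta_0(s)^2\,\frac{Y(Rs)}{(Rs)^2}\,\frac{ds}s .
\]
Since $Y$ is nondecreasing,
\begin{equation}\label{MY}
\frac{Y(R)}{4R^2}\le M(R)\le\frac{Y(2R)}{R^2}.
\end{equation}
The next lemma needs no pointwise smallness of $\rho$.

\begin{lemma}\label{lemM}
There are constants $\varepsilon_1,C_2,R_0>0$ such that, if $R\ge R_0$ and $Y(2R)\le\varepsilon_1R^{2-3\beta}$, then
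\[
M'(R)\ge-C_2R^{\beta-2}M(3R).
\]
\end{lemma}

\begin{proof}
Let $H=h(R)$, and take $R_0\ge2$ so large that $H\le R$. Put $\zeta(r)=\zeta_0(r/R)(R/r)^{3/2}$, so that $0\le\zeta\le C$ and $|\zeta'|\le C/R$. Differentiation gives
\[
M'(R)=-2R^{-4}\int\zeta^2\Big(Y-\frac r2e\Big)dr .
\]
By \eqref{MY}, it is enough to prove that
\begin{equation}\label{goal}
\int\zeta^2\Big(Y-\frac r2e\Big)dr\le CH\,Y(3R).
\end{equation}

\emph{Step 1. Localization.} Let $\Sigma=\{r\in[R,2R]:\rho(r)\ge\rho_0\}$. By \eqref{supN},
\begin{equation}\label{bad}
\int_p^{p+H}e\,dr\ge c_1\frac R{H^2}\qquad\text{for all }p\in\Sigma .
\end{equation}
Fix $K\ge2$ with $K^2\ge8\pi^2C_1$, and set
\[
t(r)=\Big(1-\frac{\operatorname{dist}(r,\Sigma)}{KH}\Big)_+,\qquad\zeta_1=\zeta\cos\frac{\pi t}2,\qquad\zeta_2=\zeta\sin\frac{\pi t}2,
\]
with $t=0$ if $\Sigma$ is empty. Then $\zeta_1^2+\zeta_2^2=\zeta^2$, the function $\zeta_1$ vanishes on $\Sigma$, and
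\[
|\zeta_1'|\le|\zeta'|+\frac{\pi\zeta_2}{2KH}.
\]
Since $h\le2H$ on $[R,2R]$, Lemma \ref{lemsharp} gives
\[
\int\zeta_1^2\Big(Y-\frac r2e\Big)dr\le CH\,Y(2R)+\frac14\int\zeta_2^2\,re\,dr .
\]
Therefore
\begin{equation}\label{loc}
\int\zeta^2\Big(Y-\frac r2e\Big)dr\le CH\,Y(2R)+\int\zeta_2^2\Big(Y-\frac r4e\Big)dr .
\end{equation}

\emph{Step 2. Sections with large Reynolds number.} Let $p_1,\dots,p_n$ be a maximal subset of $\Sigma$ whose points are at mutual distance at least $H$. Then $n\le2R/H$. Put $X=\sum_i\zeta(p_i)^2$.

The support of $\zeta_2$ is covered by the intervals of length $4KH$ centered at the $p_i$. Also $\zeta^2$ has Lipschitz constant $C/R$. Hence
\[
\int\zeta_2^2\,Y\,dr\le4KH\,Y(2R)\,X+CH\,Y(2R).
\]
The intervals $(p_i,p_i+H)$ are disjoint and lie in $[R,3R]$. On them $t\ge\frac12$, so $\zeta_2^2\ge\frac12\zeta^2$. By \eqref{bad},
\[
\int\zeta_2^2\,re\,dr\ge\frac R2\sum_i\int_{p_i}^{p_i+H}\Big(\zeta(p_i)^2-\frac{CH}R\Big)e\,dr\ge\frac{c_1R^2}{2H^2}\,X-CH\,Y(3R).
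\]
Choose $\varepsilon_1=c_1/(32K\Lambda^3)$. Then $4KH\,Y(2R)\le c_1R^2/(8H^2)$, so the terms containing $X$ make a nonpositive contribution to \eqref{loc}. This proves \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Enlarge $R_0$ so that $C_2\int_{R_0}^\infty s^{\beta-2}ds<\frac12$. Suppose $\Bu\not\equiv0$. By \eqref{growth}, there are radii $R_n\to\infty$ such that $T_n=Y(6R_n)/R_n^2$ satisfies $T_n>0$ and $R_n^{3\beta}T_n\to0$. Take $n$ so large that $R_n>R_0$ and $32R_n^{3\beta}T_n\le\varepsilon_1$.

By \eqref{MY}, $M\le T_n$ on $[R_n,3R_n]$. Let $R_*$ be the smallest number in $[R_0,R_n]$ such that $M\le2T_n$ on $[R_*,3R_n]$. For $R\in[R_*,R_n]$,
\[
Y(2R)\le16R^2M(2R)\le32R^2T_n\le\varepsilon_1R^{2-3\beta}.
\]
Thus Lemma \ref{lemM} applies on $[R_*,R_n]$, and
\[
M(R_*)\le T_n+2T_nC_2\int_{R_0}^\infty s^{\beta-2}ds<2T_n .
\]
By continuity, $R_*=R_0$. Hence $Y(R)\le8R^2T_n$ for $R_0\le R\le R_n$. Letting $n\to\infty$ gives $Y\equiv0$, a contradiction.
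\end{proof}

\section{Axisymmetric flows with growing Dirichlet integral}\label{S5}

\begin{proof}[Proof of Theorem \ref{th3}]
We take $h=\Lambda r^\beta$ and prove (b) first.

\emph{Step 1. Case (b).} Suppose $\Bu\not\equiv0$. Put $Y_j=Y(r_j)$ and $A_j=\sum_{i<j}a_i$. For large $j$, the sum $A_j$ is comparable to $A(r_j)$, and $a_j/A_j\to0$. By \eqref{ringA},
\[
Y_{j+1}\ge Y_j+c\min\{Y_j,\ a_jY_j^{2/3}\},
\]
where we may assume $c\le1$. Choose $j_0$ such that $Y_{j_0}>0$ and $7a_j\le cA_j$ for all $j\ge j_0$. Then choose $0<\kappa\le c/7$ with $Y_{j_0}\ge\kappa^3A_{j_0}^3$. If $j\ge j_0$ and $Y_j\ge\kappa^3A_j^3$, then
\[
Y_{j+1}\ge\kappa^3A_j^3+c\min\{\kappa^3A_j^3,\ \kappa^2a_jA_j^2\}\ge\kappa^3(A_j^3+7a_jA_j^2)\ge\kappa^3A_{j+1}^3 .
\]
By induction, $Y_j\ge\kappa^3A_j^3$ for all $j\ge j_0$. Hence $\liminf A(R)^{-3}Y(R)>0$, contrary to (b).

\emph{Step 2. Case (a).} Let $R\ge2$, and let $U$ be the supremum of $|\Bu|$ on $\Omega_{2R}\setminus\Omega_R$. Take $\chi=\xi(r/R)^4$, where $\xi$ is smooth and nonincreasing, $\xi=1$ on $[0,1]$ and $\xi=0$ on $[2,\infty)$. Put $\mu=-\chi'$, so that $\mu+R|\mu'|\le C\chi^{1/2}/R$.

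Here $\BW=r^{-1}\psi\Be_z$. On $\Omega_{2R}\setminus\Omega_R$ we have $|\BW|\le hU$ and $|\nabla\BW|\le CU$, and therefore
\[
\mu|\Bu|+|\nabla(\mu\BW)|\le C\chi^{1/2}U/R .
\]
Testing \eqref{NS} with the field \eqref{v} gives
\[
\int_\Omega\chi|\nabla\Bu|^2=\int_\Omega\mu\,\Bu\cdot\partial_r\Bu-\frac12\int_\Omega\mu|\Bu|^2u^r+\int_\Omega(\Bu\otimes\Bu-\nabla\Bu):\nabla(\mu\BW).
\]
The volume of $\Omega_{2R}\setminus\Omega_R$ is at most $CR^{2+\beta}$. By Young's inequality,
\[
Y(R)\le C\big(R^\beta U^2+R^{1+\beta}U^3\big).
\]
With $\epsilon=R^{(1+\beta)/3}A(R)^{-1}U$, this implies $Y(R)\le C(\epsilon^2+\epsilon^3)A(R)^3$. Thus (a) implies (b), and the proof is complete.
\end{proof}

\end{document}
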